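# Sharpness of the supercritical phase for percolation on Poisson lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove supercritical sharpness for the planar Boolean model whose discs are centred at Poisson points on isotropic Poisson lines. For every radius above the critical one, vacant crossings and bounded occupied clusters of diameter $n$ have probability at most $\exp(-n/(\log n)^{301})$. For vacant crossings this is optimal up to the logarithmic factor. Below the critical radius, annuli of all large sizes are blocked with probability bounded away from zero. Both results follow from a finite-size criterion, which holds although two windows at a distance comparable to their size share a positive fraction of their lines. The proof combines coarse graining with a sprinkling inequality and a second moment estimate over projective maps of the plane.

*Keywords:* Cox percolation, Poisson line process, sharp phase transition, coarse graining, sprinkling.

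## 1. Introduction

A percolation model is called supercritically sharp if its infinite cluster is ubiquitous throughout the supercritical phase, so that large finite clusters and large holes are very rare. This is classical for independent percolation [Kes80, GM90], and it is known for the planar Poisson–Boolean model [ATT18]. For strongly dependent models results are scarce, a prominent example being the level sets of the Gaussian free field [DGRS23]. Boolean models driven by Cox processes were studied in [HJC19]. Their subcritical sharpness was proved in [HJM22] for a class of environments with a finite range of dependence.

A basic Cox process outside this class is obtained by placing Poisson points on Poisson lines. It is a standard model of vehicles on roads [CB18]. Even the existence of a phase transition is delicate here. It was shown for axis-parallel lines in [JJV23], and for isotropic lines only recently by Hirsch and Jahnel [HJ26]. Their crossing estimates require the point intensity to be sufficiently large or sufficiently small. To our knowledge, no decay rate was known up to the critical point on either side.

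In this paper we prove supercritical sharpness for the isotropic model at every radius above the critical one. We also obtain a weaker estimate at every radius below it. The main step is a finite-size criterion: if vacant crossings are sufficiently unlikely at one scale, then after a small increase of the parameters their probability decays stretched exponentially.

Let us explain why the usual renormalisation fails. Two windows of size $u$ at distance $L$ share of order $u^2/L$ lines. They therefore decouple only for $L\gg u^2$, which is also the separation used for Poisson cylinders in [AT24]. To start at that separation one needs a crossing probability below a high negative power of $u$, whereas percolation alone gives no rate.

We show instead that a vacant crossing at scale $L$ is almost always explained by a single tube, of large aspect ratio $M$, which lacks some lines running along it. There are of order $M^2$ tubes. Rotation invariance suggests that each is defective with probability at most $M^{-1}$, which is not enough. Projective maps close to the identity preserve lines and almost preserve discs, and they supply a second factor $M^{-1}$. Since a lack of lines is a decreasing event, sprinkling then pushes the exponent beyond $2$.

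## 2. Results

### 2.1 Setup

Parametrise the line $\{z\in\mathbb R^2: z\cdot(\cos\vartheta,\sin\vartheta)=\varsigma\}$ by $(\vartheta,\varsigma)\in[0,\pi)\times\mathbb R$. Consider a Poisson process of lines with intensity $\frac\mu\pi\,\mathrm d\vartheta\,\mathrm d\varsigma$. Each line carries an independent Poisson process of intensity $\lambda$ per unit length, whose points we call *Cox points*. A line together with its points is a *marked line*. The marked lines form a Poisson process.

The *occupied set* is the union of the open discs of radius $r$ around the Cox points. Its complement is the *vacant set*. We write $\mathbb P_{\lambda,\mu,r}$ for the law of the model and $B(z,u)$ for the closed disc with centre $z$ and radius $u$.

The model *percolates* if the occupied set has an unbounded component. This event has probability $0$ or $1$ [HJ26, (3.7)]. Let $r_c(\lambda,\mu)$ be the critical radius and $\lambda_c(\mu,r)$ the critical point intensity. By [HJ26, Corollary 2.3], with universal constants,

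$$
\frac{c}{r\max\{1,\mu r\}}\le\lambda_c(\mu,r)\le\frac{C\,[1+\log^+(1/(\mu r))]}{r\max\{1,\mu r\}} .
$$

In particular $0<r_c<\infty$.

A point $z$ is **$u$-bad** if a vacant path joins $B(z,u)$ to $\partial B(z,2u)$. Fix $\lambda,\mu,r$. For $s\in[-1,1]$ put

$$
\mathbb P_s=\mathbb P_{e^s\lambda,\,e^s\mu,\,e^sr},\qquad p_s(u)=\mathbb P_s(0\text{ is $u$-bad}).
$$

The function $p_s(u)$ is non-increasing in $s$. A dilation by $a$ maps $\mathbb P_{\lambda,\mu,r}$ to $\mathbb P_{\lambda/a,\mu/a,ar}$. Hence

$$
\mathbb P_s\text{ percolates if and only if }\mathbb P_{\lambda,\mu,e^{2s}r}\text{ does.}\tag{2.1}
$$

Let $u_*=100r$. For $u\ge u_*$, the vacant set in $B(z,2u)$ is determined by the Cox points in $B(z,3u)$. Unless stated otherwise, constants $c,C$ depend only on $\lambda,\mu,r$.

Every point within distance $u$ of a vacant path of diameter larger than $4u$ is $u$-bad. A union bound over $u\mathbb Z^2$ therefore gives, for $R\ge u$,

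$$
\mathbb P_s\big(B(0,3R)\text{ contains a vacant path of diameter}\ge5u\big)\le C(R/u)^2p_s(u).\tag{2.2}
$$

In particular $p_s(R)\le C(R/u)^2p_s(u)$ for $R\ge5u$.

### 2.2 Results and remarks

**Theorem 2.1 (Supercritical sharpness).** *Let $\lambda,\mu>0$ and $r>r_c(\lambda,\mu)$. For all sufficiently large $n$, each of the following events has $\mathbb P_{\lambda,\mu,r}$-probability at most $\exp(-n/(\log n)^{301})$:*

*(a) a vacant path joins $B(0,n)$ to $\partial B(0,2n)$;*

*(b) the origin lies in a vacant component of diameter at least $n$;*

*(c) the origin lies in a bounded occupied component of diameter at least $n$.*

**Theorem 2.2 (Subcritical phase).** *Let $\lambda,\mu>0$ and $r<r_c(\lambda,\mu)$. There is $c>0$ such that, for all sufficiently large $n$,*

$$
\mathbb P_{\lambda,\mu,r}\big(\text{an occupied path joins }B(0,n)\text{ to }\partial B(0,2n)\big)\le1-c,
$$

$$
\mathbb P_{\lambda,\mu,r}\big(\text{an occupied path joins }0\text{ to }\partial B(0,n)\big)\le e^{-c\sqrt{\log n}}.
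$$

Both theorems rest on the following statement.

**Theorem 2.3 (Finite-size criterion).** *For every $\varepsilon\in(0,1)$ there is $\eta_0>0$ with the following property. If $s\in[-1,1-\varepsilon]$ and $p_s(n)\le\eta_0$ for one $n\ge u_*$, then $p_{s+\varepsilon}(L)\le\exp(-L^{1/50})$ for all sufficiently large $L$.*

**Remark 2.4 (The point intensity as parameter).** Fix $r$. The function $\lambda_c(\cdot,r)$ is monotone, so it is continuous outside a countable set. Let $\mu$ be a continuity point and $\lambda>\lambda_c(\mu,r)$. Then $\mathbb P_{a\lambda,a\mu,r}$ percolates for some $a<1$, and scaling gives $r>r_c(\lambda,\mu)$. In the same way $\lambda<\lambda_c(\mu,r)$ gives $r<r_c(\lambda,\mu)$. So for all but countably many $\mu$, the two theorems cover every $\lambda\ne\lambda_c$. We do not prove that the exceptional set is empty.

**Remark 2.5 (Rates).** No line meets $B(0,3n)$ with probability $e^{-6\mu n}$. The bound in Theorem 2.1(a) is thus optimal up to the logarithmic factor, whose exponent we have not optimised.

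Theorem 2.2 falls short of subcritical sharpness. It does not give a finite mean cluster size, and it does not answer the question in [HJ26, Section 5.4] on the true decay of subcritical connections. We make no claim at $r=r_c$.

Section 3 contains two sprinkling inequalities. In Section 4 we prove the coarse graining estimate, and in Section 5 we deduce the theorems. Two auxiliary lemmas are proved in the appendix.

## 3. Sprinkling of lines

Let $\nu$ be a finite measure on a measurable space, and let $\Pi_x$ be the law of the Poisson process with intensity $e^x\nu$. A set of finite configurations is *increasing* if it is stable under adding points, and *decreasing* if it is stable under removing points.

Part (a) below is a one-sided relative of Talagrand's concentration inequalities [Tal95]. We prove it by varying the exponent in the Herbst argument, as in [BGL01]. Part (b) is a Poisson analogue of [Gri99, Theorem 2.38].

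**Lemma 3.1.** *Let $x>0$ and $j\in\mathbb N$.*

*(a) Let $G$ be increasing with $\Pi_0(G)\ge\frac12$. Outside an event of $\Pi_x$-probability at most $2e^{-xj/2}$, the configuration can be brought into $G$ by adding at most $j$ points.*

*(b) If $A$ is decreasing, then $\Pi_x(A)\le\Pi_0(A)^{1+x}$.*

*Proof.* Write $D_zF(\omega)=F(\omega+\delta_z)-F(\omega)$. Wu's inequality [Wu00] states that, for bounded $f$,

$$
\operatorname{Ent}_{\Pi_x}(e^f)\le\mathbb E_x\Big[e^f\int\big(D_zf\,e^{D_zf}-e^{D_zf}+1\big)\,e^x\nu(\mathrm dz)\Big].
$$

Let $F$ be bounded with $D_zF\in\{-1,0\}$ almost everywhere. Put

$$
Z=\mathbb E_xe^{tF},\qquad I=\mathbb E_x\big[e^{tF}\,e^x\nu(z:D_zF=-1)\big].
$$

Wu's inequality and differentiation in the intensity give

$$
\operatorname{Ent}_{\Pi_x}(e^{tF})\le t^2I\int_0^1ve^{-tv}\,\mathrm dv,\qquad \partial_xZ=-tI\int_0^1e^{-tv}\,\mathrm dv.\tag{3.1}
$$

The function $\Phi(x,t)=t^{-1}\log Z$ extends smoothly to $t=0$, and $\partial_t\Phi=\operatorname{Ent}(e^{tF})/(t^2Z)$. By (3.1), $(\partial_x+\partial_t)\Phi\le0$. Hence $\Phi(x,x/2)\le\Phi(0,-x/2)$, that is,

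$$
\mathbb E_xe^{xF/2}\cdot\mathbb E_0e^{-xF/2}\le1.\tag{3.2}
$$

For (a), let $d(\omega)$ be the least $k\ge0$ such that $\omega+\delta_{z_1}+\dots+\delta_{z_k}\in G$ for a set of $(z_1,\dots,z_k)$ of positive $\nu^{\otimes k}$-measure. Monotonicity and Fubini's theorem show that $F=\min\{d,j\}$ satisfies $D_zF\in\{-1,0\}$ almost everywhere. As $F=0$ on $G$, (3.2) gives $\mathbb E_xe^{xF/2}\le2$. Markov's inequality proves (a).

For (b), take $F=\mathbf 1_A$ and $a(x)=\Pi_x(A)$. Divide the inequality in (3.1) by $e^t$ and let $t\to\infty$. This gives $a\log(1/a)\le-a'$, whence $a(x)\le a(0)^{e^x}$. ∎

We shall also use the Fock space formula [LP17, Theorem 18.6]. For a square integrable function $F$ of a Poisson process with $\sigma$-finite intensity $\nu$,

$$
\operatorname{Var}F=\sum_{k\ge1}\frac1{k!}\|f_k\|^2_{L^2(\nu^{\otimes k})},\qquad f_k(z_1,\dots,z_k)=\mathbb E\,D_{z_1}\cdots D_{z_k}F.\tag{3.3}
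$$

## 4. Coarse graining

The following estimate relates the scale $L$ to $T$ smaller scales.

**Proposition 4.1.** *There are constants $C_0,C$ with the following property. Let $x\in(0,1]$ and $s,s+x\in[-1,1]$. Let $K\ge3$ and $T,j\in\mathbb N$, and put*

$$
M=K^T,\qquad\Gamma=C_0(100j)^{12T}x^{-4}(\log M)^2.
$$

*Suppose that $L\ge Mu_*$, that $p_s\big(L/(50K^i)\big)\le\eta$ for $1\le i\le T$, and that*

$$
\Gamma\le K,\qquad\Gamma K^2\eta\le1.\tag{4.1}
$$

*Then*

$$
p_{s+x}(L)\le CM^2e^{-xj/2}+C\,\Gamma\eta\,M^{-x}.\tag{4.2}
$$

*If moreover $\Gamma L\le M^2$, the last term can be omitted.*

The proof occupies this section and has five steps. We write $\mathbb P=\mathbb P_{s+x}$ and, for $1\le i\le T$,

$$
u_i=LK^{-i},\qquad\alpha_i=(100j)^{-i},\qquad R_i=(3-2^{-i})L,\qquad m=4j/\alpha_T.
$$

Note that $(m/\alpha_T)^4\le(100j)^{12T}$. The constant $C_0$ is chosen large compared with all other constants in the proof.

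### Step 1: Bad lines

Choose a family $\mathcal L_i$ of at most $CK^{2i}$ lines with the following property. Every line $\ell$ has an *approximant* $\ell'\in\mathcal L_i$ such that all points of $\ell\cap B(0,4L)$ lie within $u_i/4$ of $\ell'$.

Let $E_i(\ell)$ be the event that the set of $u_i$-bad points of $\ell\cap B(0,R_i)$ has length at least $\alpha_iL$. Put $E_i=\bigcup_{\ell\in\mathcal L_i}E_i(\ell)$.

The next lemma is deterministic. It says that a vacant path which is destroyed by a few extra lines must run along them.

**Lemma 4.2.** *Let $v=u_i$ and $u=Kv$. Suppose that $z$ is $u$-bad and $B(z,3u)\subset B(0,4L)$. Suppose also that, after marked lines $\ell_1,\dots,\ell_k$ are added, $B(z,2u)$ contains no vacant path of diameter at least $v/10$. Then, in the original configuration, the sets of $v$-bad points of $\ell_1',\dots,\ell_k'\in\mathcal L_i$ in $B(z,2u+v)$ have total length at least $u/3$.*

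*Proof.* Let $\gamma\subset B(z,2u)$ be a vacant path from $B(z,u)$ to $\partial B(z,2u)$. Every point of $\gamma$ lies within $v/4$ of an added line. Otherwise the piece of $\gamma$ running from that point to distance $v/10$ would remain vacant, because $v/4-v/10$ exceeds the radius of the discs. Hence every point of $\gamma$ lies within $v/2$ of an approximant.

Choose at least $u/(3v)$ points of $\gamma$ at mutual distances at least $3v$. The discs of radius $v$ around them are disjoint and consist of $v$-bad points. Each disc cuts a chord of length at least $v$ from some approximant. ∎

Apply Lemma 3.1(a) to the marked lines meeting $B(0,3L)$. Here only the line intensity is varied, from $e^s\mu$ to $e^{s+x}\mu$. The point intensity and the radius are those of $\mathbb P$.

Let $G$ be the event that $B(0,2L)$ contains no vacant path of diameter at least $u_1/10$. The model with the lower line intensity dominates $\mathbb P_s$. So by (2.2) and (4.1) it gives $G$ probability at least $1-CK^2\eta\ge\frac12$. Lemma 4.2 with $z=0$ and $u=L$, together with the pigeonhole principle, yields

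$$
\mathbb P(\{0\text{ is $L$-bad}\}\setminus E_1)\le2e^{-xj/2}.\tag{4.3}
$$

### Step 2: Conditional independence along a line

Fix a line $\ell$ and a scale $u=u_i$. Choose Euclidean coordinates in which $\ell$ is the horizontal axis and its point nearest to the original origin is $(0,0)$. Put $z_t=(t,0)$. The part of $\ell$ relevant for $E_i(\ell)$ lies in $\{z_t:|t|\le3L\}$, and all integrals over $t$ are taken over this range.

We describe a non-vertical line $Y=y+\sigma X$ by its intercept and slope $(y,\sigma)$. Put

$$
h=60um,\qquad Q=\{(y,\sigma):|y|\le h,\ |\sigma|\le h/L\}.
$$

For a finite set $S$ of lines in $Q$, marked or unmarked, let $\mathbb P^S$ be the law obtained from $\mathbb P$ by replacing the lines in $Q$ with $S$. Unmarked lines receive independent Cox points.

**Lemma 4.3.** *Let $(W_t)$ be a measurable family of events such that $W_t$ is determined by the Cox points in $B(z_t,3u)$. For every $S$ and $\beta>0$,*

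$$
\mathbb P^S\Big(\int\mathbf 1_{W_t}\,\mathrm dt\ge2\int\mathbb P^S(W_t)\,\mathrm dt+\beta L\Big)\le e^{-\beta m}.
$$

*Proof.* Let $\Delta=L/m$. By (4.1), $\Delta\ge12u$. Consider a line meeting both $B(z_t,3u)$ and $B(z_{t'},3u)$, where $|t-t'|\ge\Delta$. It has $|\sigma|\le12u/\Delta$ and $|y|\le3u+4L|\sigma|$, so it belongs to $Q$.

For each $\tau$, the events $W_t$ with $t\in\tau+\Delta\mathbb Z$ are therefore independent under $\mathbb P^S$. Since $1+(e-1)q\le e^{2q}$ for $q\ge0$,

$$
\mathbb E^S\exp\Big(\sum_{t\in\tau+\Delta\mathbb Z,\ |t|\le3L}\big(\mathbf 1_{W_t}-2\mathbb P^S(W_t)\big)\Big)\le1.
$$

Average over $\tau\in[0,\Delta)$, use Jensen's inequality, and then Markov's inequality. ∎

### Step 3: Passing to a thinner tube

**Lemma 4.4.** *For $1\le i<T$ and every line $\ell$,*

$$
\mathbb P(E_i(\ell)\setminus E_{i+1})\le2e^{-xj/2}+e^{-j}.
$$

*Proof.* Write $u=u_i$, $v=u_{i+1}$ and $\alpha=\alpha_i$. Let $W_t$ be the event that $B(z_t,2u)$ contains a vacant path of diameter at least $v/10$. For configurations $S$ of *marked* lines in $Q$, define the increasing set

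$$
G=\Big\{S:\int\mathbb P^S(W_t)\,\mathrm dt\le\alpha L/8\Big\}.
$$

If the line intensity in $Q$ is lowered by the factor $e^{-x}$, the model still dominates $\mathbb P_s$. By (2.2) the integral then has mean at most $CK^2\eta L$, which is at most $\alpha L/16$ by (4.1). So $G$ has probability at least $\frac12$ at the lower intensity.

Let $S$ now be the actual configuration in $Q$. By Lemma 3.1(a), except with probability $2e^{-xj/2}$, there is a set $S'$ of at most $j$ marked lines with $S\cup S'\in G$. Condition on such an $S$ and fix $S'$. Apply Lemma 4.3 to $S\cup S'$ with $\beta=\alpha/4$. Except with probability $e^{-\alpha m/4}\le e^{-j}$, the set of $t$ for which $W_t$ occurs in the enlarged configuration has length at most $\alpha L/2$.

Suppose that $E_i(\ell)$ occurs as well. Then the hypotheses of Lemma 4.2 hold for a set of points $z_t$ of length at least $\alpha L/2$, all within $R_i$ of the original origin. Among them we can select at least $\alpha L/(28u)$ points at mutual distances at least $7u$.

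The discs $B(z_t,2u+v)$ around the selected points are disjoint. They lie within $R_{i+1}$ of the original origin. By Lemma 4.2 the approximants of $S'$ carry $v$-bad points of total length at least $\alpha L/84$ in these discs. One approximant carries at least $\alpha L/(84j)\ge\alpha_{i+1}L$, so $E_{i+1}$ occurs. ∎

### Step 4: Projective averaging

This step gains the factor $M^{-2}$ that pays for the choice of a line in $\mathcal L_T$.

**Lemma 4.5.** *For every line $\ell$,*

$$
\mathbb P(E_T(\ell))\le e^{-j}+(\Gamma\eta M^{-2})^{1+x/2}.
$$

*If $\Gamma L\le M^2$, the last term can be omitted.*

*Proof.* Write $u=u_T=L/M$ and $\alpha=\alpha_T$, and use the coordinates of Step 2. For a finite set $S$ of *unmarked* lines in $Q$, put

$$
\varphi_t(S)=\mathbb P^S(z_t\text{ is $u$-bad}),\qquad A=\Big\{S:\int\varphi_t(S)\,\mathrm dt\ge\alpha L/4\Big\}.
$$

The set $A$ is decreasing. By Lemma 4.3 with $\beta=\alpha/2$,

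$$
\mathbb P(E_T(\ell))\le e^{-j}+\mathbb P(\text{the configuration of lines in $Q$ belongs to }A).\tag{4.4}
$$

Under $\mathbb P_s$ the lines have intensity $(1+\sigma^2)^{-3/2}\nu(\mathrm dy\,\mathrm d\sigma)$, where $\nu$ is $e^s\mu/\pi$ times Lebesgue measure. Let $a$ be the probability of $A$ for the Poisson process on $Q$ with intensity $\nu$, and let $N=\nu(Q)$. We claim that

$$
a\le\Gamma\eta M^{-2}.\tag{4.5}
$$

The claim implies the lemma. On $Q$ we have $\sigma^2\le(60m/M)^2\le x/3$, so the line intensity of $\mathbb P$ is at least $e^{x/2}\nu$ there. By Lemma 3.1(b), the last term of (4.4) is at most $a^{1+x/2}$.

If $\Gamma L\le M^2$, then $N\le Cm^2L/M^2\le1$. A non-empty decreasing set contains the empty configuration, which would give $a\ge e^{-1}$. This contradicts (4.5) and (4.1), so $A$ is empty in this case. It remains to prove (4.5).

*(i) The maps.* Let $\delta=c_0x$, where $c_0$ is a small absolute constant. Choose independently and uniformly

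$$
t\in[-3L,3L],\qquad\kappa\in[-\delta/u,\delta/u],\qquad y_0\in[-\delta u,\delta u],\qquad\sigma_0\in[-\delta,\delta].
$$

We write $\mathbf E$ for the average over these parameters. The projective map

$$
\Psi(X,Y)=\Big(\frac{X-t}{1-\kappa(X-t)},\ \ y_0+\frac{Y+\sigma_0(X-t)}{1-\kappa(X-t)}\Big)
$$

acts on lines by

$$
g(y,\sigma)=\big(y+t\sigma+y_0,\ \ \sigma+\kappa(y+t\sigma)+\sigma_0\big).
$$

The affine map $g$ has determinant one, so it preserves $\nu$.

We have $|\Psi(z_t)|\le\delta u$. On $B(z_t,5u)$ the derivative of $\Psi$ differs from the identity by $O(\delta)$. A line meeting this disc satisfies $|y+t\sigma|\le5u\sqrt{1+\sigma^2}$. Hence $g$ changes its slope by at most $6\delta\sqrt{1+\sigma^2}$, and changes $(1+\sigma^2)^{-3/2}$ by a factor $1+O(\delta)$.

*(ii) Comparison with one window.* Let $\tilde\omega$ be a Poisson process with intensity $\nu$ on the whole $(y,\sigma)$-plane. Construct a sample $\omega$ of $\mathbb P_s$ by retaining each line of $\tilde\omega$ with probability $(1+\sigma^2)^{-3/2}$ and adding Cox points.

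Let $W$ be the event that $\omega$ has a vacant path of diameter at least $u/2$ in $B(0,3u)$. By (2.2), $\Pr(W)\le C\eta$. The configuration $S_g=g^{-1}\tilde\omega\cap Q$ is Poisson on $Q$ with intensity $\nu$. We claim that, for each fixed $g$,

$$
\Pr(W\mid S_g)\ge\varphi_t(S_g).\tag{4.6}
$$

Condition on $S_g$, and pull back the Cox points of $\omega$ in $B(0,4u)$ by $\Psi$. They land in $B(z_t,5u)$, on lines of $g^{-1}\omega$. If $c_0$ is small, part (i) shows the following.

- Those lines which belong to $Q$ form a subset of $S_g$.
- Those outside $Q$ which meet $B(z_t,5u)$ form a Poisson process independent of $S_g$, with intensity at most that of $\mathbb P$.
- On each line the pulled-back points are Poisson with intensity at most $e^{s+x}\lambda$.

We may therefore couple $\omega$ with a sample of $\mathbb P^{S_g}$ that contains all pulled-back points.

Suppose that $z_t$ is $u$-bad in this sample. Then $B(z_t,2u)$ contains a path of diameter at least $u$ that keeps distance $e^{s+x}r$ from the pulled-back points. Its image under $\Psi$ lies in $B(0,3u)$ and has diameter at least $u/2$. The image keeps distance $e^sr$ from the Cox points of $\omega$. So $W$ occurs, which proves (4.6).

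Put $Z=\mathbf E\,\mathbf 1_A(S_g)$. This is a function of $\tilde\omega$ with mean $a$. By (4.6) and the definition of $A$, the mean of $Z\mathbf 1_W$ is at least $\alpha a/24$. By (4.1), $\Pr(W)\le\alpha/48$, so $\operatorname{Cov}(Z,\mathbf 1_W)\ge\alpha a/48$. The Cauchy–Schwarz inequality gives

$$
\alpha^2a^2\le C\eta\operatorname{Var}Z.\tag{4.7}
$$

Let $f_k$ be the kernels (3.3) of $\mathbf 1_A(\tilde\omega\cap Q)$. They vanish outside $Q^k$, and $\sum_k\|f_k\|_2^2/k!\le a$. The kernels of $Z$ are $\bar f_k=\mathbf E\,f_k\circ g^{-1}$, where $g$ acts on each argument.

*(iii) The first kernel.* As $A$ is decreasing, $-a\le f_1\le0$. By the Mecke formula, $\|f_1\|_1$ is the absolute value of the covariance of $\mathbf 1_A$ with the number of lines in $Q$. For $N\ge1$ use Hölder's inequality and the fourth central moment $3N^2+N$ of this number. For $N<1$ use $\|f_1\|_1\le aN$. In both cases

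$$
\|f_1\|_1\le2a^{3/4}\sqrt N .
$$

The translation $(y_0,\sigma_0)$ is uniform on a rectangle of $\nu$-measure $N'=N\delta^2M/(60m)^2$. Thus $\|\bar f_1\|_\infty\le\|f_1\|_1/N'$. Together with $\|\bar f_1\|_1\le\|f_1\|_1$, this gives

$$
\|\bar f_1\|_2^2\le\frac{Cm^2}{\delta^2M}\,a^{3/2}.\tag{4.8}
$$

*(iv) The higher kernels.* Let $k\ge2$. Give the $(y,\sigma)$-plane the norm $\|(y,\sigma)\|=\sqrt{y^2+L^2\sigma^2}$. For a $k$-tuple $\xi=(\xi_1,\dots,\xi_k)$ of lines, put

$$
w(\xi)=\mathbf 1_Q(\xi_1)\,\|\xi_1-\xi_2\|^{-1}.
$$

Let $g'$ be an independent copy of $g$, with primed parameters, and let $q=g'^{-1}g$. Then

$$
\|\bar f_k\|_2^2=\mathbf E\int f_k(\xi)f_k(q\xi)\,\nu^{\otimes k}(\mathrm d\xi).
$$

Where the integrand is non-zero, bound it by

$$
\frac12f_k(\xi)^2\frac{w(q\xi)}{w(\xi)}+\frac12f_k(q\xi)^2\frac{w(\xi)}{w(q\xi)}.
$$

The map $q$ preserves $\nu$ and has the same law as $q^{-1}$. Hence

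$$
\|\bar f_k\|_2^2\le\|f_k\|_2^2\sup_{\xi\in Q^k,\ \xi_1\ne\xi_2}\frac{\mathbf E\,w(q\xi)}{w(\xi)}.
$$

Average first over $\sigma_0$. This changes neither $q\xi_1-q\xi_2$ nor the intercept of $g\xi_1$. The lines of $g'Q$ with a given intercept have slopes in an interval of length at most $2h/L$. So $q\xi_1\in Q$ with conditional probability at most $h/(\delta L)=60m/(\delta M)$.

In the coordinates $(y,L\sigma)$, the linear part of $q$ is

$$
\begin{pmatrix}1&-t'/L\\0&1\end{pmatrix}\begin{pmatrix}1&0\\L(\kappa-\kappa')&1\end{pmatrix}\begin{pmatrix}1&t/L\\0&1\end{pmatrix}.
$$

The left factor changes norms by a factor of at most $4$. Lemma B.1 with $\Lambda=\delta M\ge2$ then gives

$$
\mathbf E\,\|q\xi_1-q\xi_2\|^{-1}\le\frac{C(\log M)^2}{\delta M}\,\|\xi_1-\xi_2\|^{-1}.
$$

Altogether,

$$
\|\bar f_k\|_2^2\le\frac{Cm(\log M)^2}{\delta^2M^2}\,\|f_k\|_2^2\qquad(k\ge2).\tag{4.9}
$$

*(v) Conclusion.* By (3.3) and (4.7)–(4.9),

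$$
\alpha^2a^2\le C\eta\Big(\frac{m^2a^{3/2}}{x^2M}+\frac{m(\log M)^2a}{x^2M^2}\Big).
$$

Depending on which term is larger,

$$
a\le\frac{C\eta^2m^4}{\alpha^4x^4M^2}\qquad\text{or}\qquad a\le\frac{C\eta m(\log M)^2}{\alpha^2x^2M^2}.
$$

Each bound implies (4.5). ∎

### Step 5: Summation

If $0$ is $L$-bad, then either $E_1$ fails, or $E_i\setminus E_{i+1}$ occurs for some $i<T$, or $E_T$ occurs. By (4.3) and Lemmas 4.4 and 4.5,

$$
p_{s+x}(L)\le C\sum_{i=0}^TK^{2i}e^{-xj/2}+CM^2(\Gamma\eta M^{-2})^{1+x/2}.
$$

The last term is absent if $\Gamma L\le M^2$. Since $\Gamma\eta\le1$, this proves Proposition 4.1. ∎

## 5. Proofs

### 5.1 The finite-size criterion

We use Proposition 4.1 in two ways. With $T=1$ it carries a small crossing probability to a much larger scale at little cost. With large $T$ it improves the probability, through the factor $M^{-x}$.

**Lemma 5.1.** *Let $H$ be sufficiently large, let $x=(\log H)^{-2}$, and let $s,s+2x\in[-1,1]$. Suppose that $n\ge u_*$ and $p_s(n)\le e^{-H}$. Then there is $n'$ with $1\le\log(n'/n)\le4H(\log H)^2$ such that*

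$$
p_{s+2x}(n')\le e^{-2H}\qquad\text{and}\qquad p_{s+2x}(L)\le e^{-H/2}\quad\text{for }5n\le L\le5n'.
$$

*Proof.* Put

$$
K=e^{H/10},\qquad j=\lceil H^2\rceil,\qquad T'=\lceil30/x\rceil,\qquad x'=x/(T'+1),\qquad n_k=(50K)^kn.
$$

We first show by induction that

$$
p_{s+kx'}(n_k)\le H^{30k}e^{-H}\le e^{-9H/10}\qquad(0\le k\le T'+1).
$$

Apply Proposition 4.1 at the parameter $s+kx'$, with $T=1$, sprinkling $x'$, $L=n_{k+1}$ and $\eta=H^{30k}e^{-H}$. Here $\Gamma\le H^{27}$, so (4.1) holds. The right-hand side of (4.2) is at most $H^{30}\eta$, which completes the induction.

Every $L\in[5n,5n_{T'+1}]$ lies in an interval $[5n_k,5n_{k+1}]$. By (2.2),

$$
p_{s+x}(L)\le CK^2e^{-9H/10}\le e^{-H/2}.\tag{5.1}
$$

Put $n'=250K^{T'}n$, so that $n'\le n_{T'+1}$. Apply Proposition 4.1 at the parameter $s+x$, with $T=T'$, sprinkling $x$, $L=n'$ and $\eta=e^{-H/2}$. The required scales are covered by (5.1). Since $\log\Gamma=O((\log H)^3)$, condition (4.1) holds. As $M^{-x}\le e^{-3H}$,

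$$
p_{s+2x}(n')\le C\exp\big(T'H/5-xH^2/2\big)+Ce^{-3H}\le e^{-2H}.\qquad∎
$$

*Proof of Theorem 2.3.* Let $H_i=2^iH_0$. Choose $H_0$ so large that Lemma 5.1 applies and $\sum_i2(\log H_i)^{-2}\le\varepsilon/3$. Put $\eta_0=e^{-H_0}$.

Iterating the lemma produces scales $n=N_0<N_1<\dots$ tending to infinity. They satisfy $\log(N_{i+1}/n)\le8H_i(\log H_i)^2$, and $p_{s+\varepsilon/3}\le e^{-H_i/2}$ on $[5N_i,5N_{i+1}]$. Hence, for large $L$,

$$
p_{s+\varepsilon/3}(L)\le\exp\big(-(\log L)^{9/10}\big).
$$

We apply Proposition 4.1 twice more, each time with $x=\varepsilon/3$ and $M=L^{2/3}$.

First take $T=\lceil(\log L)^{1/5}\rceil$, $K=M^{1/T}$ and $j=\lceil(\log L)^2\rceil$. Then $\log\Gamma=O((\log L)^{1/4})$ and $\log K\asymp(\log L)^{4/5}$, while we may take $\eta=\exp(-(\frac14\log L)^{9/10})$. So (4.1) holds and $\Gamma L\le M^2$. We obtain

$$
p_{s+2\varepsilon/3}(L)\le CL^{4/3}e^{-\varepsilon(\log L)^2/6}.
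$$

Next take $T=1$, $K=M$ and $j=\lceil L^{1/40}\rceil$. For large $L$ we have $\Gamma\le L^{1/3}$, and the last display allows $\eta=L^{-10}$. Again (4.1) holds and $\Gamma L\le M^2$. Therefore

$$
p_{s+\varepsilon}(L)\le CL^{4/3}e^{-\varepsilon L^{1/40}/6}\le\exp(-L^{1/50}).\qquad∎
$$

### 5.2 The supercritical phase

*Proof of Theorem 2.1.* By (2.1), $\mathbb P_{-\varepsilon}$ percolates for some $\varepsilon\in(0,1)$. Under this law the probability that $B(0,n)$ meets an unbounded occupied component tends to one. Lemma A.1 gives $p_{-\varepsilon}(n)\to0$. By Theorem 2.3, $p_0(u)\le\exp(-u^{1/50})$ for large $u$.

We improve this rate by deleting shared lines, a device also used in [HJ26]. Put $u=(\log n)^{100}$, $D=u^3$ and $J=\lfloor n/D\rfloor$.

Suppose that $0$ is $n$-bad. The vacant crossing meets each circle $\partial B(0,n+kD)$ with $0\le k\le J$. So there are $u$-bad points $z_0,\dots,z_J\in u\mathbb Z^2\cap B(0,3n)$ with $|z_k-z_l|\ge|k-l|D/2$. The number of such sequences is at most $(Cn^2)^{J+1}$.

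Fix a sequence. The lines meeting two discs of radius $3u$ at distance $d\ge12u$ have total intensity at most $Cu^2/d$. So the lines meeting $B(z_k,3u)$ and at least one other $B(z_l,3u)$ have total intensity at most $Cu^2(\log n)/D\le1$.

Delete all lines that meet two or more of these discs. Bad points remain bad, and the events that $z_0,\dots,z_J$ are $u$-bad become independent. For a single $z_k$, the deletion amounts to conditioning on an event of probability at least $e^{-1}$. Each event therefore has probability at most $e\,p_0(u)\le e^{1-(\log n)^2}$. Hence

$$
p_0(n)\le\big(Cn^2e^{1-(\log n)^2}\big)^{J+1}\le\exp\big(-n/(\log n)^{300}\big).\tag{5.2}
$$

This proves (a). Event (b) implies that $0$ is $(n/5)$-bad, so (b) follows.

On event (c), the outer boundary of the component is a vacant closed path of diameter $d\ge n$ contained in $B(0,d)$. By (2.2), the probability of such a path is at most $C\sum_{k\ge0}p_0(2^kn/5)$. Now (5.2) gives (c). ∎

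### 5.3 The subcritical phase

*Proof of Theorem 2.2.* By (2.1), $\mathbb P_\varepsilon$ does not percolate for some $\varepsilon\in(0,1)$. Under this law every disc is almost surely surrounded by a vacant closed path. By (2.2), $\sum_kp_\varepsilon(2^k)=\infty$. Theorem 2.3 then forces $p_0(n)>\eta_0$ for all $n\ge u_*$. Lemma A.1 gives the first inequality for all $n\ge u_*$, with a constant $c_*>0$.

For the second inequality put $k=\lfloor\frac12\sqrt{\log n}\rfloor$ and $\rho_i=u_*e^{ki}$ for $0\le i\le k$. For large $n$ we have $3\rho_k\le n$. Let $\mathcal F_i$ be generated by the marked lines meeting $B(0,3\rho_i)$.

For $z\in B(0,\rho_i/2)$, let $U_i(z)$ be the event that no occupied path joins $B(z,\rho_i)$ to $\partial B(z,2\rho_i)$. This event belongs to $\mathcal F_i$ and has probability at least $c_*$. It prevents an occupied path from $0$ to $\partial B(0,n)$.

Let $i\ge1$. By stationarity, $\operatorname{Var}\mathbb P_0(U_i(z)\mid\mathcal F_{i-1})$ is given by the series (3.3) for $\mathbf 1_{U_i(0)}$, with every argument restricted to lines meeting $B(-z,3\rho_{i-1})$. If $z$ is uniform in $B(0,\rho_i/2)$, a given line meets this disc with probability at most $Ce^{-k}$. So for some deterministic $z_i$ the variance is at most $Ce^{-k}$.

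By Chebyshev's inequality, $\mathbb P_0(U_i(z_i)\mid\mathcal F_{i-1})\ge c_*/2$ except with probability $Ce^{-k}$. Successive conditioning shows that all the events $U_1(z_1),\dots,U_k(z_k)$ fail with probability at most

$$
(1-c_*/2)^k+Cke^{-k}\le e^{-c\sqrt{\log n}}.\qquad∎
$$

## Appendix

### A. Crossings of annuli

We use the following theorem of Köhler-Schindler and Tassion [KT23, Theorem 1]. There is an increasing homeomorphism $\psi$ of $[0,1]$ with this property. Consider any positively associated bond percolation on $\mathbb Z^2$ that is invariant under the symmetries of the lattice. If a $2k\times6k$ rectangle is crossed the short way with probability $q$, then it is crossed the long way with probability at least $\psi(q)$.

**Lemma A.1.** *For every $\eta>0$ there is $c_*>0$ such that the following holds for all $s$ and $n$. If an occupied path joins $B(0,n)$ to $\partial B(0,2n)$ with $\mathbb P_s$-probability at least $1-c_*$, then $p_s(n)\le\eta$.*

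*Proof.* Let $b=n/100$. Declare an edge of $(b/k)\mathbb Z^2$ open if it is contained in the occupied set. This percolation is invariant. It is positively associated by the Harris–FKG inequality for the marked lines [LP17, Theorem 20.4].

The occupied set is open. So for large $k$, with probability at least $1-2c_*$, there is an open lattice path of diameter at least $n/2$ in $B(0,3n)$. Such a path crosses the short way one of at most $k_0$ rectangles of size $2b\times6b$ with corners in $b\mathbb Z^2$, where $k_0$ is an absolute constant.

By positive association and symmetry, a short crossing has probability at least $1-(2c_*)^{1/k_0}$. The probability of a long crossing therefore tends to one as $c_*\to0$, uniformly in $s$ and $n$. Long crossings of a bounded number of such rectangles form an occupied circuit around $B(0,n)$ inside $B(0,2n)$. This circuit prevents $0$ from being $n$-bad. ∎

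### B. An average over shears

The next estimate is an elementary instance of the contraction of $|\zeta|^{-1}$ under averages over $\mathrm{SL}_2(\mathbb R)$, familiar from homogeneous dynamics [EMM98].

**Lemma B.1.** *Let $\Lambda\ge2$, and let $\tau$ be uniform on $[-3,3]$. Let $\chi$ be independent of $\tau$, with values in $[-2\Lambda,2\Lambda]$ and density at most $1/(2\Lambda)$. For $\zeta=(y,v)\ne0$ put $y'=y+\tau v$. Then*

$$
\mathbf E\,\big|(y',\,v+\chi y')\big|^{-1}\le\frac{C(\log\Lambda)^2}{\Lambda|\zeta|}.
$$

*Proof.* We may assume $|\zeta|=1$, so that $|(y',v)|\ge\frac14$ and $|y'|\le4$. Fix $\tau$. If $|y'|\le1/(32\Lambda)$, then $|v|\ge\frac15$ and $|v+\chi y'|\ge\frac18$. Otherwise the average over $\chi$ is at most

$$
\frac1{2\Lambda|y'|}\int_{-2\Lambda}^{2\Lambda}\frac{\mathrm d\chi}{\sqrt{1+(\chi+v/y')^2}}\le\frac{C\log\Lambda}{\Lambda|y'|}.
$$

In both cases the average is at most $C(\log\Lambda)/(1+\Lambda|y'|)$.

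If $|v|\le\frac1{10}$, then $|y'|\ge\frac12$ for every $\tau$. If $|v|>\frac1{10}$, then $y'$ has density at most $2$. Averaging over $\tau$ gives the claim in either case. ∎

## References

[AT24] C. Alves and A. Teixeira, Cylinders' percolation: decoupling and applications, *Ann. Appl. Probab.* **34** (2024).

[ATT18] D. Ahlberg, V. Tassion and A. Teixeira, Sharpness of the phase transition for continuum percolation in $\mathbb R^2$, *Probab. Theory Relat. Fields* **172** (2018).

[BGL01] S. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton–Jacobi equations, *J. Math. Pures Appl.* **80** (2001).

[CB18] C.-S. Choi and F. Baccelli, Poisson Cox point processes for vehicular networks, *IEEE Trans. Veh. Technol.* **67** (2018).

[DGRS23] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo, Equality of critical parameters for percolation of Gaussian free field level sets, *Duke Math. J.* **172** (2023).

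[EMM98] A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, *Ann. of Math.* **147** (1998).

[GM90] G. Grimmett and J. Marstrand, The supercritical phase of percolation is well behaved, *Proc. Roy. Soc. London A* **430** (1990).

[Gri99] G. Grimmett, *Percolation*, 2nd edition, Springer (1999).

[HJ26] C. Hirsch and B. Jahnel, A nontrivial phase transition for isotropic Poisson line Cox percolation, arXiv:2612.13031 (2026).

[HJC19] C. Hirsch, B. Jahnel and E. Cali, Continuum percolation for Cox point processes, *Stochastic Process. Appl.* **129** (2019).

[HJM22] C. Hirsch, B. Jahnel and S. Muirhead, Sharp phase transition for Cox percolation, *Electron. Commun. Probab.* **27** (2022).

[JJV23] B. Jahnel, S. K. Jhawar and A. D. Vu, Continuum percolation in a nonstabilizing environment, *Electron. J. Probab.* **28** (2023).

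[Kes80] H. Kesten, The critical probability of bond percolation on the square lattice equals 1/2, *Commun. Math. Phys.* **74** (1980).

[KT23] L. Köhler-Schindler and V. Tassion, Crossing probabilities for planar percolation, *Duke Math. J.* **172** (2023), arXiv:2011.04618.

[LP17] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[Tal95] M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* **81** (1995).

[Wu00] L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, *Probab. Theory Relat. Fields* **118** (2000).
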